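\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\Lk}{\operatorname{Lk}}

\begin{document}

\title{Prescribing conjugacy growth by gluing triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hull and Osin showed that, up to equivalence, the conjugacy growth functions of
finitely generated groups are exactly the non-decreasing functions with an
exponential upper bound. We give a short proof that uses neither relative
hyperbolicity nor small cancellation theory. Our groups are direct limits of
fundamental groups of finite triangle complexes with one non-trivial vertex
group, and each new cell is justified by checking the link condition. The
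existence of an infinite finitely generated group with two conjugacy classes,
which is an ingredient of the original proof, comes out as a special case.
\end{abstract}

\maketitle

\section{Introduction}

Fix a group $G$ and a finite generating set $X$. For $n\in\N=\{1,2,\dots\}$, let
$\xi_{G,X}(n)$ be the number of conjugacy classes of $G$ containing an element
of word length at most $n$. This is the \emph{conjugacy growth function} of $G$.
Two non-decreasing functions $f,g\colon\N\to\N$ are \emph{equivalent}, written
$f\sim g$, if for some $C\in\N$ we have $f(n)\le g(Cn)$ and $g(n)\le f(Cn)$ for
all $n$. Changing $X$ replaces $\xi_{G,X}$ by an equivalent function, so we
usually write $\xi_G$.

The function $\xi_G$ goes back to Babenko's work on closed geodesics \cite{Bab}.
In familiar classes of groups its behavior is restricted. For example, it is
polynomially bounded or exponential for solvable groups \cite{BC} and for linear
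groups \cite{BCLM}; see also \cite{GS}. Hull and Osin \cite{HO} proved that in
general only the obvious restrictions apply. Our purpose is to give a simpler
proof of their theorem.

\begin{thm}[Theorem \ref{main}]\label{intro}
Every conjugacy growth function is non-decreasing and bounded above by
$\lambda^n$ for some $\lambda\ge1$. Conversely, every function $f\colon\N\to\N$
with these two properties is equivalent to $\xi_G$ for a finitely generated
group $G$. Unless $f\equiv1$, one can take $G$ to be infinite, torsion free and
$2$-generated.
\end{thm}

The exception is forced, since only the trivial group has $\xi_G\sim1$. For
$f\equiv2$ the statement is Osin's theorem that there is an infinite finitely
generated group with two conjugacy classes \cite{Osi}.

The only earlier proof of Theorem \ref{intro} known to us is the one in
\cite{HO}. It takes Osin's groups as building blocks and relies on combination
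theorems and on the small cancellation theory over relatively hyperbolic groups
developed in \cite{Osi}. It also extends that theory, in order to control
conjugacy and roots of loxodromic elements in quotients. We use none of these
results. Apart from basic properties of HNN-extensions, we quote only the
standard facts about polyhedral complexes collected in Theorem \ref{standard}.

Two changes make this possible. First, each intermediate group is described by a
finite complex of Euclidean triangles with a group $A$ at one vertex. The only
geometric hypothesis carried through the induction is that cycles in the links
are longer than $2\pi$. One elementary observation (Lemma \ref{arcs}) shows that
all the cells we attach preserve it. Second, all candidates for representatives
of conjugacy classes lie in $A$ from the beginning. As $A$ is malnormal at every
stage, they can become conjugate only when we deliberately enlarge $A$ by an
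HNN-extension.

Several ideas are borrowed. The scheme of conjugating one element at a time into
a malnormal subgroup, and then removing the extra generators by long relations,
is Osin's \cite{Osi}. Selecting representatives from an exponentially large
supply by counting is taken from \cite{HO}. Merging classes by HNN-extensions
goes back to \cite{HNN}, and Minasyan \cite{Min} combined it with malnormal
embeddings to keep finitely many chosen classes apart. On the geometric side,
Gromov \cite[Section 4.5]{Gro} sketched a construction of torsion groups by
repeatedly coning off closed geodesics in negatively curved orbispaces. The work
closest to our Section 3 is Brown's gluing theorem for negatively curved
$2$-complexes \cite{Bro}. Both devices in Steps 1 and 2 of Lemma \ref{cone},
gaining angle by passing to comparison triangles and simplifying a closed
geodesic by attaching triangular ``fins'', appear in \cite[Lemma 2.31]{Bro}. Our
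observation is that, once an infinite vertex group is allowed, such gluings can
replace the small cancellation theory altogether.

Section 2 sets up the complexes and recalls the facts we need. The two geometric
operations are carried out in Section 3, and the theorem is deduced from them in
Section 4.

\section{Preliminaries}

\paragraph{\bf Commensurability and HNN-extensions.}
Two non-trivial elements $u,v$ of a torsion free group $A$ are
\emph{commensurable} if $u^k$ is conjugate to $v^l$ for some non-zero integers
$k,l$. This is an equivalence relation on $A\setminus\{1\}$.

\begin{lem}\label{hnn}
Let $A$ be torsion free, $a,b\in A\setminus\{1\}$, and
$A'=\langle A,s\mid s^{-1}as=b\rangle$. Then $A'$ is torsion free and contains
$A$. If $u,v\in A\setminus\{1\}$ are commensurable in $A'$ but not in $A$, then
each of them is commensurable in $A$ with $a$ or $b$.
\end{lem}

\begin{proof}
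For the first claim see \cite[Section IV.2]{LS}. Suppose $w^{-1}u^kw=v^l$, where
$w=w_0s^{\pm1}\cdots$ is a reduced word involving $s$ and $w_0\in A$. By
Britton's Lemma, $w_0^{-1}u^kw_0\in\langle a\rangle\cup\langle b\rangle$. The
argument for $v$ is symmetric.
\end{proof}

\paragraph{\bf Complexes over a group.}
Let $A$ be a torsion free group. Take a finite connected metric graph, with
loops and multiple edges allowed, and a base vertex $o$. Put $A_o=A$, and
$A_v=\{1\}$ for all other vertices $v$. A \emph{path} is a word
$e_1a_1e_2\cdots a_{k-1}e_k$, where $e_1,\dots,e_k$ are consecutive oriented
edges and the \emph{label} $a_i$ belongs to the group at the terminal vertex of
$e_i$. A \emph{circuit} is a cyclic word $e_1a_1\cdots e_ka_k$ of the same kind.
Trivial labels are omitted. A \emph{turn} at $v$ is a path $eae'$ with middle
vertex $v$, and its inverse is $(e')^{-1}a^{-1}e^{-1}$. Thus a circuit with $k$
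edges has $k$ turns.

A \emph{complex over $A$} is obtained from such a graph by attaching finitely
many non-degenerate Euclidean triangles. Each is attached along a circuit with
three edges, whose lengths are those of its sides. The three turns of this
circuit are the \emph{corners} of the triangle. The edges and the groups $A_v$
of a complex $K$ generate a groupoid, in which we declare the boundary circuits
of the triangles to be trivial. Let $G(K)$ be the group of this groupoid at $o$.
In other words, $G(K)$ is the quotient of $A*\pi_1(K^{(1)},o)$ by one relation
for each triangle.

\medskip
\paragraph{\bf Links.}
The \emph{link} $\Lk(v)$ is the following metric graph. Its vertices are the
pairs $(b,e)$, where $b\in A_v$ and $e$ is an oriented edge starting at $v$. For
each corner $eae'$ at $v$ and each $b\in A_v$, it has an edge from $(b,e^{-1})$
to $(ba,e')$ whose length is the angle of the triangle at that corner. The group
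$A_v$ acts on $\Lk(v)$ by left multiplication, freely on vertices.

The \emph{ends} of a turn $eae'$ at $v$ are the vertices $(1,e^{-1})$ and
$(a,e')$ of $\Lk(v)$. The distance between them, possibly infinite, is the
\emph{angle} of the turn. Links are locally finite and have only finitely many
edge lengths. Hence
\begin{equation}\label{finite}
\text{for each $r<\infty$, only finitely many turns have angle at most $r$.}
\end{equation}

\begin{defn}
A turn is \emph{wide} if its angle is greater than $\pi$. A complex is
\emph{admissible} if every embedded cycle in every link has length greater than
$2\pi$.
\end{defn}

When we subdivide a triangle, we give the label of each corner to one of the
smaller corners into which it is cut, read in the same orientation, and we label
all other new corners by $1$. This changes neither $G(K)$ nor the links at the
old vertices, viewed as metric spaces. By the same convention we may attach a
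strictly convex polygon along a circuit, cutting it into triangles by diagonals.

\medskip
\paragraph{\bf The development.}
For $\kappa<0$, an $M_\kappa$-complex is a complex made of convex polyhedra of
constant curvature $\kappa$. Ours always have dimension at most $2$ and finitely
many isometry types of cells.

\begin{thm}\label{standard}
For such complexes the following hold.
\begin{enumerate}
\item[(a)] A complex is locally ${\rm CAT}(\kappa)$ if and only if all embedded
cycles in its vertex links have length at least $2\pi$
\cite[II.5.2, II.5.6]{BH}.
\item[(b)] Suppose that all local developments of a complex of groups over a
finite connected $M_\kappa$-complex are locally ${\rm CAT}(\kappa)$. Then the
local groups embed in the fundamental group, and the simply connected
development is ${\rm CAT}(\kappa)$ \cite[III.$\mathcal C$.4.17]{BH}.
\item[(c)] A cellular isometry of a ${\rm CAT}(\kappa)$ complex either fixes a
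point or acts as a non-trivial translation on a geodesic line, called its axis
\cite{Bri}, \cite[II.6.8]{BH}.
\item[(d)] A geodesic segment is a concatenation of finitely many segments lying
in cells. At each interior point, its two directions are at distance at least
$\pi$ in the link \cite[Chapter I.7]{BH}.
\end{enumerate}
\end{thm}

Let $K$ be admissible. Let $K^\kappa$ be obtained by replacing each triangle with
the triangle of curvature $\kappa<0$ having the same side lengths. The links of
$K$ have finitely many edge lengths, so the lengths of their cycles are bounded
below by a constant greater than $2\pi$. Hence we can fix $\kappa$ so close to
$0$ that all cycles in the links of $K^\kappa$ are still longer than $2\pi$.

We regard $K^\kappa$ as a complex of groups with local group $A$ at $o$ and
trivial local groups elsewhere. The labels serve as twisting elements; there is
no cocycle condition in dimension $2$. The fundamental group is $G(K)$, and the
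link of $v$ in its local development is $\Lk(v)$. By Theorem
\ref{standard}(a),(b), the group $A$ embeds in $G(K)$, and $G(K)$ acts on a
${\rm CAT}(\kappa)$ complex $\widetilde K$ with quotient $K^\kappa$. A lift
$\tilde o$ of $o$ has stabilizer $A$, and points outside the orbit of $\tilde o$
have trivial stabilizers.

Explicitly, the vertices of $\widetilde K$ over $v$ are the cosets $pA_v$, where
$p$ is an element of the groupoid going from $o$ to $v$. The lifts of an edge
$e$ from $v$ to $v'$ are the pairs $(p,e)$, joining $pA_v$ to $peA_{v'}$, and
$G(K)$ acts by left multiplication. Consecutive edges have the form $(p,e)$,
$(pea,e')$, and the distance between them in the link of their common vertex is
the angle of the turn $eae'$ in $K^\kappa$.

\begin{cor}\label{mal}
Let $K$ be an admissible complex over $A$.
\begin{enumerate}
\item[(a)] $A$ embeds in $G(K)$, and elements of $A$ that are conjugate in
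$G(K)$ are conjugate in $A$.
\item[(b)] Every element of $G(K)$ is conjugate into $A$ or has an axis in
$\widetilde K$.
\end{enumerate}
\end{cor}

\begin{proof}
If $1\ne u\in A$ and $h^{-1}uh\in A$, then $u$ fixes $\tilde o$, $h\tilde o$ and
the unique geodesic between them. Only vertices have non-trivial stabilizers, so
$h\tilde o=\tilde o$ and $h\in A$. This proves (a). Part (b) follows from
Theorem \ref{standard}(c) and the description of the stabilizers.
\end{proof}

\section{Attaching cells to admissible complexes}

Call $\e>0$ \emph{small} for a complex $K$ if $3\e<\pi$, all edges of the links
are longer than $2\e$, and all wide turns have angle greater than $\pi+\e$. Such
numbers exist by \eqref{finite}. Whenever we attach a cell below, $\e$ is chosen
anew to be small for the current complex.

\begin{lem}\label{arcs}
Let $K$ be admissible and $\e$ small for $K$. Let $\tau_1,\dots,\tau_m$ be wide
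turns, no two of which are equal or mutually inverse. For each $i$, add to the
link at the vertex $v$ of $\tau_i$ an arc of length at least $\pi-\e$ joining
the ends of $\tau_i$, together with its translates by $A_v$. Then all embedded
cycles in the enlarged links are longer than $2\pi$, and every wide turn other
than the $\tau_i^{\pm1}$ stays wide.
\end{lem}

\begin{proof}
The unordered pairs of ends of two turns are translates of each other only if
the turns are equal or mutually inverse. If $b\in A_v$ preserves such a pair,
then $b^2$ fixes a vertex, so $b^2=1$ and $b=1$. Thus no two new arcs have the
same pair of endpoints.

A cycle containing exactly one new arc is longer than $(\pi-\e)+(\pi+\e)$. A
cycle containing exactly two also contains an old edge, so it is longer than
$2(\pi-\e)+2\e$. A cycle containing three or more has length at least
$3(\pi-\e)>2\pi$. Finally, suppose that a shortest path between the ends of a
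turn other than the $\tau_i^{\pm1}$ uses a new arc. Then it also uses an old
edge or a second new arc, so it is longer than $(\pi-\e)+2\e$.
\end{proof}

From now on every vertex group $A$ contains a fixed element $x\ne1$. A
\emph{marked complex} is an admissible complex with a distinguished oriented
edge $y$ from $o$ to $o$. For marked complexes $K$ over $A$ and $K'$ over
$A'\ge A$, the notation $K\to K'$ stands for a homomorphism $G(K)\to G(K')$ that
extends the inclusion $A\le A'$ and takes the distinguished edge to the
distinguished edge. It need not be injective or surjective. We denote elements
and their images by the same letters.

\begin{lem}\label{cone}
Let $K$ be a marked complex over $A$ and let $g\in G(K)$. Then there is
$K\to K'$, where $K'$ is a marked complex over $A$, such that $g$ is conjugate
into $A$ in $G(K')$.
\end{lem}

\begin{proof}
By Corollary \ref{mal}(b), we may assume that $g$ has an axis in $\widetilde K$.

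\smallskip
{\bf Step 1. Making the turns wide.}
The axis is periodic, so by Theorem \ref{standard}(d) its image in $K^\kappa$ is
a finite union of geodesic segments lying in cells. Subdivide $K^\kappa$ into
geodesic triangles so that this image lies in the $1$-skeleton and contains a
vertex other than $o$. Lift the subdivision to $\widetilde K$. The axis is now a
sequence of edges $(p_i,e_i)$ with $p_{i+1}=p_ie_ia_i$, and $g$ shifts it by some
number $l\ge1$ of edges. So $p_1^{-1}gp_1=e_1a_1\cdots e_la_l$ in the groupoid.
Let $\gamma$ be the circuit given by the right-hand side. Its turns have angles
at least $\pi$.

The edge $y$ has become a path $\eta$ that uses no unoriented edge twice. The
link of a new vertex inside an old triangle is a circle of length $2\pi$. The
link of a new vertex inside an old edge consists of the two directions along
that edge and some arcs of length $\pi$ joining them. Hence the turns of $\eta$
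have angles at least $\pi$, and all cycles in all links have length at least
$2\pi$.

Now replace each triangle of the subdivision by the Euclidean triangle with the
same side lengths. This strictly increases all three of its angles. We obtain an
admissible complex, with the same group, in which all turns of $\gamma$ and
$\eta$ are wide.

\smallskip
{\bf Step 2. Shortening $\gamma$ and $\eta$.}
Let $\tau=eae'$ be a turn of $\gamma$ or $\eta$ such that $e\ne e'$ as oriented
edges. Attach a triangle along $eae'd^{-1}$, where $d$ is a new edge, choosing
the length of $d$ so that the angle at the corner $\tau$ is $\pi-\e$. The new
relation is $d=eae'$. Replace every occurrence of $\tau^{\pm1}$ in $\gamma$ and
$\eta$ by $d^{\pm1}$. These occurrences do not overlap, since an overlap would
force $e=e'$ or make an oriented edge equal to its inverse. We call this
operation \emph{removing $\tau$}.

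The links acquire the arcs of Lemma \ref{arcs} for the turn $\tau$. They also
acquire pendant edges, joining the new vertices $(b,d)$ to $(b,e)$ and the new
vertices $(b,d^{-1})$ to $(b,(e')^{-1})$. So the complex is still admissible.
Collapsing the pendant edges does not increase distances, and it takes the ends
of each turn of the new $\gamma$ or $\eta$ to the ends of the corresponding old
turn. That turn is not $\tau^{\pm1}$, so it is still wide by Lemma \ref{arcs}.
Hence all turns of the new $\gamma$ and $\eta$ are wide. Also, $\eta$ still uses
no edge twice.

We remove turns in the following order. Recall that $\gamma$ has a turn away
from $o$. If it also has a turn at $o$, then it has one, $eae'$, in which $e$
arrives from another vertex, so that $e\ne e'$. Removing it reduces the number
of turns at $o$ and keeps the number of turns elsewhere. After finitely many
removals $\gamma$ avoids $o$, and so all its labels are trivial. Next we remove
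turns of $\gamma$ as long as it has two different consecutive edges. Each removal
shortens $\gamma$, so we end with $\gamma=e^k$, where $e$ is a loop at a vertex
$v\ne o$. Finally, we remove turns of $\eta$ until it is a single edge, which we
take as the new distinguished edge $y$. The turns of $\eta$ involve two
different edges, so these last removals do not change $\gamma$.

\smallskip
{\bf Step 3. Coning off.}
The turn $ee$ of $\gamma$ is wide. Add an edge $t$ from $v$ to $o$, and attach an
isosceles triangle along the circuit $e\,t\,x^{-1}t^{-1}$, choosing the length
of $t$ so that the angle at $o$ is $\e$. The two base corners add to $\Lk(v)$ an
arc of length $\pi-\e$, running from $(1,e^{-1})$ through $(1,t)$ to $(1,e)$.
Lemma \ref{arcs} applies to this arc. The apex adds to $\Lk(o)$ the edges from
$(b,t^{-1})$ to $(bx^{-1},t^{-1})$, $b\in A$. They form new components, which
are lines because $x$ has infinite order. Thus the resulting complex $K'$ is
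admissible. In its groupoid $e=txt^{-1}$, so $g$ is conjugate to $x^k$ in
$G(K')$.
\end{proof}

\begin{lem}\label{absorb}
Let $K$ be a marked complex over a finitely generated group $A$. Then there is
$K\to K'$, where $K'$ is a marked complex over $A$ and $G(K')$ is generated by
$x$ and $y$.
\end{lem}

\begin{proof}
First identify all vertices with $o$. The new link is a disjoint union of copies
of the old links, so the complex remains admissible. Its group receives a
natural homomorphism from $G(K)$ and is generated by $A$ and the finite set $E$
of edges.

Let $e\in E$ and $c\in A$. We claim that, preserving admissibility, one can
attach a polygon along a circuit of the form
\begin{equation}\label{relator}
e\,(cx^{m_0})\,y\,x^{m_1}\,y\,x^{m_2}\cdots y\,x^{m_n}.
\end{equation}
Take a circle so large that chords of the lengths of $e$ and $y$ subtend central
angles $\alpha,\beta\le\e$. Choose $n$ with $\alpha+n\beta\ge2\pi$, and enlarge
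the circle until equality holds. This gives an inscribed polygon with the
required side lengths and with all angles at least $\pi-\e$. Now choose
$m_0,\dots,m_n$ one at a time. Each turn of \eqref{relator} involves exactly one
of these exponents, and different values give different turns. By
\eqref{finite}, all but finitely many values make that turn wide and distinct
from the previous turns and their inverses. Lemma \ref{arcs} now proves the
claim.

Apply the claim successively to the pairs $(e,1)$ with $e\in E$, and to the
pairs $(y,c)$ with $c$ in a finite generating set of $A$. The relations
\eqref{relator} put $E$ and $A$ in $\langle x,y\rangle$. The only new edges are
diagonals of the polygons, and these are products of sides and labels. So $x$
and $y$ generate the resulting group.
\end{proof}

\section{Groups with prescribed conjugacy growth}

We will make the elements of length $n$ conjugate to members of a list of
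$f(n)-1$ representatives, drawn from a free subgroup of the vertex group. The
next lemma treats one element at the cost of at most one commensurability class.
There are $4^n$ words of length $n$ in $x^{\pm1},y^{\pm1}$, while the ball of
radius $Cn$ in the free group meets many more classes if $C$ is large. So short
representatives never run out.

\begin{lem}\label{step}
Let $K$ be a marked complex over a finitely generated group $A$, let
$g\in G(K)$, and let $B\subseteq A\setminus\{1\}$ be a non-empty set of pairwise
non-commensurable elements of $A$. Then there is $K\to K'$, where $K'$ is a
marked complex over a finitely generated group $A'\ge A$, such that:
\begin{enumerate}
\item[(a)] $G(K')=\langle x,y\rangle$;
\item[(b)] in $G(K')$, the element $g$ is trivial or conjugate to an element of
$B$;
\item[(c)] the elements of $B$ are pairwise non-commensurable in $A'$;
\item[(d)] the number of commensurability classes met by any finite subset of
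$A\setminus\{1\}$ drops by at most $1$ on passing from $A$ to $A'$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{cone}, we may assume that $g$ is conjugate to some $a\in A$. If
$a=1$, let $A'=A$. Otherwise let $b$ be the element of $B$ commensurable with
$a$ if there is one, and any element of $B$ if there is none. Put
$A'=\langle A,s\mid s^{-1}as=b\rangle$. By Lemma \ref{hnn}, only the classes of
$a$ and $b$ are merged, which gives (c) and (d).

Regard $K$ as a complex over $A'$. Its link at $o$ is a disjoint union of copies
of the old link, one for each left coset of $A$, so it is admissible. Now (b)
holds, and an application of Lemma \ref{absorb} gives (a).
\end{proof}

\begin{thm}\label{main}
Every conjugacy growth function is non-decreasing and bounded above by
$\lambda^n$ for some $\lambda\ge1$. Conversely, every function $f\colon\N\to\N$
with these two properties is equivalent to $\xi_G$ for a finitely generated
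group $G$. Unless $f\equiv1$, one can take $G$ to be infinite, torsion free and
$2$-generated.
\end{thm}

\begin{proof}
Clearly $\xi_{G,X}$ is non-decreasing and $\xi_{G,X}(n)\le(2|X|+1)^n$. For the
converse, the trivial group realizes $f\equiv1$. If $f(n_0)\ge2$ for some $n_0$,
then $f(n)\le\max\{f(n),2\}\le f(n_0n)$. So we may assume that
$2\le f(n)\le\lambda^n$ for all $n$, increasing $\lambda$ if necessary. Fix
$M\in\N$ with $2^M\ge\lambda+4$.

In the free group $F=F(x,z)$ consider the sets
\[
U_m=\{\,zx^3\,zx^{i_1}zx^{i_2}\cdots zx^{i_m}\mid i_1,\dots,i_m\in\{1,2\}\,\}.
\]
The $2^m$ elements of $U_m$ have length at most $3m+4$. They are pairwise
non-commensurable in $F$. Indeed, they are positive words, and $u\in U_m$ can be
read off the cyclic word $u^k$, $k>0$, by going from one occurrence of $zx^3$ to
the next.

Apply Lemma \ref{absorb} to the complex over $A_0=F$ that consists of a single
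loop $y$. We get a marked complex $K_0$ over $F$ whose group is generated by
$X=\{x,y\}$. Let $L\ge1$ be the word length of $z$ in $G(K_0)$ with respect to
$X$.

We construct marked complexes $K_0\to K_1\to\cdots$ over finitely generated
groups $A_0\le A_1\le\cdots$, and sets
$\emptyset=B_0\subseteq B_1\subseteq\cdots$, satisfying the following conditions.
\begin{enumerate}
\item[(a)] $G(K_n)$ is generated by $X$, and each of its elements of length at
most $n$ is trivial or conjugate to an element of $B_n$.
\item[(b)] For $n\ge1$, the set $B_n$ consists of $f(n)-1$ elements of
$U_M\cup U_{2M}\cup\dots\cup U_{nM}$ that are pairwise non-commensurable in
$A_n$.
\item[(c)] For every $m$, the set $U_m$ meets at least $2^m-4^{n+1}$
commensurability classes of $A_n$.
\end{enumerate}
These hold for $n=0$. Suppose that they hold for $n-1$. Then $U_{nM}$ meets at
least
\[
2^{nM}-4^n\ge(\lambda+4)^n-4^n\ge\lambda^n\ge f(n)
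\]
commensurability classes of $A_{n-1}$. Since $|B_{n-1}|\le f(n)-1$, we can add
elements of $U_{nM}$ to $B_{n-1}$ to obtain a set $B_n$ of exactly $f(n)-1\ge1$
pairwise non-commensurable elements of $A_{n-1}$. Apply Lemma \ref{step} with
$B=B_n$ successively to the $4^n$ words of length $n$ in $x^{\pm1},y^{\pm1}$.
Call the resulting complex $K_n$ and its vertex group $A_n$. Conditions (a) and
(b) follow from the lemma and the inductive hypothesis. Each $U_m$ loses at most
$4^n$ further classes, which gives (c).

The homomorphisms $G(K_{n-1})\to G(K_n)$ preserve $x$ and $y$, so their direct
limit $G$ is generated by $X$. By (a) and (b),
\[
\xi_{G,X}(n)\le|B_n|+1=f(n).
\]
An equality or a conjugacy that holds in $G$ already holds in $G(K_j)$ for all
large $j$. Hence Corollary \ref{mal}(a) and condition (b) show that $F$ embeds
in $G$ and that the elements of $B_n\cup\{1\}$ are pairwise non-conjugate in
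$G$. Their lengths with respect to $X$ are at most $L(3nM+4)\le7LMn$, so
\[
f(n)\le\xi_{G,X}(7LMn).
\]
Thus $\xi_G\sim f$. Finally, $G$ is infinite because it contains $F$, and it is
torsion free because all its elements are conjugate into $F$.
\end{proof}

\end{document}
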